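\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\OH}{O_{\mathrm{Hdg}}}

\begin{document}
\title{The number of Galois isogenies and of symplectic involutions of a K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count, up to conjugacy, the symplectic actions of a finite group $G$ on a fixed projective K3 surface. For every $G$ we determine the Picard numbers for which this count is uniformly bounded, and in general we compute it, up to a bounded factor, as a class number. For involutions the count is unbounded in each Picard number from $9$ to $15$, and in larger Picard number its maximum is $2110$. We also classify all the symplectic involutions on the double covers of a blow up of $\mathbb{P}^2$ branched along rational curves.
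\end{abstract}
\maketitle

\section{Introduction}
A finite group $G$ of automorphisms of a complex projective K3 surface $X$ is symplectic if it fixes the holomorphic 2-form. The minimal resolution $Y$ of $X/G$ is then a K3 surface, and we call the map $X\dashrightarrow Y$ a Galois isogeny. The possible groups and their actions on cohomology are known (\cite{N1}, \cite{Mu}, \cite{Ha}), and the pairs $(X,G)$ are classified up to deformation (see also \cite{BH}). These results do not say in how many ways $G$ acts on one given surface. We denote by $N_G(X)$ the number of conjugacy classes in $\Aut(X)$ of symplectic subgroups isomorphic to $G$. It is the number of isomorphism classes of Galois isogenies with source $X$ and group $G$.

Comparin and Garbagnati open \cite{CG} by asking how many symplectic involutions a K3 surface has. They treat the translations by 2-torsion sections of elliptic fibrations (the van Geemen--Sarti involutions) on the double planes $X_{(r,22-r,\delta)}$, by listing the elliptic fibrations. Further families of such involutions are studied in \cite{vGS}, \cite{Sc} and \cite{Ga}. The analogous counting problems are well understood for Enriques involutions (\cite{Oh}, \cite{SV}) and for Kummer structures (\cite{HLOY}). Here we consider every K3 surface and every finite symplectic group.

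Let $k$ be the rank of the lattice $H^2(X,\Z)^G$, which depends only on $G$. Our main result (Theorem \ref{thm:main}) states that
\[
N_G \text{ is bounded on the K3 surfaces of Picard number }\rho\iff \rho\geq 23-k/2 ,
\]
for all the values of $\rho$ at which $G$ can act. It also gives the size of $N_G(X)$. If $N_G(X)\neq0$ and $\rho\geq25-k$, then, up to a factor bounded in terms of $G$,
\[
N_G(X)\asymp 4^{e_0}2^{e_1},
\]
where $e_i$ is the number of primes $p\nmid 2|G|$ at which the discriminant group of $X$ has length $k+\rho-22-i$.

For involutions we obtain an exact classification (Theorem \ref{thm:inv}). A 2-isogeny has a kernel, which is a subgroup of the discriminant group, and the kernel determines the quotient surface. If $\rho\geq16$ it determines the involution up to conjugacy, and there are at most $2110$ classes. If $9\leq\rho\leq15$, arbitrarily many non-conjugate involutions can have the same kernel. On the surfaces $X_{(r,22-r,\delta)}$ we find all the symplectic involutions (Theorem \ref{thm:planes}). They are all of the type considered in \cite{CG} if and only if $r\geq16$.

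After the preliminaries of Section \ref{sec:back}, in Section \ref{sec:torelli} we translate the problem into one about lattices, as is done for Enriques involutions in \cite{Oh}. We embed the transcendental lattice in the invariant lattice, so that the ambient lattice does not depend on $X$. In Section \ref{sec:local} we classify these embeddings over $\Z_p$, by variants of Witt's theorem over local rings (cf.\ \cite{Kn}). In Section \ref{sec:class} we pass from $\Z_p$ to $\Z$ by means of spinor norms. This method is due to Eichler and Kneser, and was developed for lattice embeddings by Miranda and Morrison \cite{MM}. Section \ref{sec:main} contains the main theorem and Section \ref{sec:inv} the results on involutions.

Our results concern Galois isogenies only. They say nothing about other dominant rational maps between K3 surfaces, and in particular nothing about rational self-maps of a very general K3 surface (cf.\ \cite{De}).

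\section{Background materials}\label{sec:back}
\subsection{Lattices}
Let $L$ be an even non-degenerate lattice. We put $Q(x)=x^2/2$, $L_p=L\otimes\Z_p$ and $A_L=L^\vee/L$. We denote by $l_p(L)$ the length of the $p$-part of $A_L$, which is also the dimension of the radical of the bilinear form on $L/pL$. The lattice $E_8$ is positive definite and $U$ is the hyperbolic plane. A \emph{K3 lattice} is an even unimodular lattice of signature $(3,19)$. The following is a consequence of \cite[Theorem 1.14.2]{N2}.

\begin{proposition}\label{prop:nik}
Let $T$ be a primitive sublattice of a K3 lattice, with indefinite orthogonal complement $S$. Assume that $l_p(S)\leq\rk S-2$ for all odd $p$, and that either $l_2(S)<\rk S$ or $E_8(-2)$ is an orthogonal summand of $S$. Then all the primitive embeddings of $T$ in a K3 lattice are isomorphic.
\end{proposition}

\subsection{Quadratic spaces over finite fields}
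A quadratic space over $\F_p$ is a vector space with a quadratic form, possibly degenerate. We allow $p=2$. Embeddings are injective and isometric, and $H$ is the hyperbolic plane. By Witt's theorem, an isometry between two subspaces of a space with non-degenerate polar form extends to the whole space. For a quadratic space $W$, let $i(W)$ be the largest $i$ such that $H^i$ embeds in $W$, and put
\[
\nu(W)=\dim W-i(W).
\]

\begin{lemma}\label{lem:nu}
The space $W$ embeds in $H^n$ if and only if $\nu(W)\leq n$.
\end{lemma}
\begin{proof}
By Witt cancellation we can assume $i(W)=0$. Then every singular vector is in the radical, so $W=R\oplus W_1$ with $Q|_R=0$ and $W_1$ anisotropic of dimension at most $2$. Writing $Q(x)=\beta(x,x)$ with $\beta$ bilinear, the map $x\mapsto(x,\beta(x,\cdot))$ embeds $W$ in $W\oplus W^*=H^{\dim W}$. Conversely, if $W\subset H^n$, then $W_1$ embeds in $R^\perp/R=H^{n-\dim R}$. Since $H$ is not anisotropic, this forces $\dim W_1\leq n-\dim R$.
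\end{proof}

\subsection{Spinor norms}\label{subsec:spin}
For a field $F$ of characteristic not $2$ put $D_F=\{\pm1\}\times F^*/F^{*2}$. On the orthogonal group of a non-degenerate space over $F$, let $\theta$ be the homomorphism to $D_F$ which sends the reflection in $x$ to $(-1,Q(x))$. We write $D_p=D_{\Q_p}$ and $D_p^0=\{\pm1\}\times\Z_p^*/\Z_p^{*2}$. If $p$ is odd and $L_p$ is unimodular, then $O(L_p)$ is generated by reflections in vectors with $Q(x)\in\Z_p^*$. Hence $\theta$ maps $O(L_p)$ to $D_p^0=D_{\F_p}$ and can be computed modulo $p$.

Let $M$ be indefinite of rank at least $3$. Then $\theta$ is surjective on $O(M\otimes\Q_p)$ and on $O(M\otimes\Q)$, and strong approximation holds for its kernel (\cite[91:6, 101:8, 104:4]{OM}).

\subsection{Symplectic automorphisms of K3 surfaces}\label{subsec:sympl}
Throughout, $X$ is a projective K3 surface of Picard number $\rho$. Its transcendental lattice $T=T_X$ has rank $t=22-\rho$ and signature $(2,t-2)$. The group $\OH(T)$ of Hodge isometries is cyclic of order at most $66$. We refer to \cite{Hu} for this, for the Torelli theorem and for the surjectivity of the period map.

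Let $\Lambda$ be a K3 lattice and $G\subset O(\Lambda)$ a non-trivial finite group. Put $K=\Lambda^G$ and $\Omega=K^\perp$. We call $G$ \emph{symplectic} if $\Omega$ is negative definite and contains no vector of square $-2$. We use the following facts (\cite{N1}, \cite{Mu}, \cite{Ha}).
\begin{itemize}
\item These are exactly the groups induced by symplectic actions on K3 surfaces, and they form finitely many conjugacy classes in $O(\Lambda)$.
\item The rank $k$ of $K$ depends only on the abstract group $G$.
\item If $|G|>2$, then $\rk\Omega\geq12$.
\item If $|G|=2$, there is one conjugacy class, and $\Omega=E_8(-2)$, $K=U^3\oplus E_8(-2)$.
\end{itemize}
The lattice $K^\vee$ is the orthogonal projection of $\Lambda$, so $|G|\,K^\vee\subset K$. In particular $K_p$ is unimodular if $p\nmid|G|$.

Let $\pi:X\dashrightarrow Y$ be the quotient by a symplectic involution. The eight exceptional curves span, after saturation, a lattice $N\subset\NS(Y)$ with $A_N=(\Z/2\Z)^6$. The map $\pi_*$ is the orthogonal projection $H^2(X,\Z)\to K^\vee$ followed by an isometry
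\begin{equation}\label{eq:push}
K^\vee(2)\simeq N^\perp\subset H^2(Y,\Z)
\end{equation}
(see \cite[Section 1]{vGS} and \cite{N3}).

\section{Galois isogenies and embeddings of $T_X$}\label{sec:torelli}
A \emph{triple} $(\Lambda,G,j)$ for $X$ consists of a K3 lattice $\Lambda$, a symplectic group $G\subset O(\Lambda)$ and a primitive embedding $j:T\to\Lambda^G$. An isomorphism of triples is an isometry $\varphi:\Lambda\to\Lambda'$ such that $\varphi G\varphi^{-1}=G'$ and $\varphi j=j'a$ for some $a\in\OH(T)$.

\begin{proposition}\label{prop:torelli}
The action on $H^2(X,\Z)$ gives a bijection between the conjugacy classes of non-trivial finite symplectic subgroups of $\Aut(X)$ and the isomorphism classes of triples for $X$.
\end{proposition}
\begin{proof}
Let $\mathcal W$ be the Weyl group of $X$. It acts trivially on $T$ and simply transitively on the chambers of the positive cone.

Assume that $G_1,G_2\subset\Aut(X)$ give isomorphic triples. Then a Hodge isometry $g$ conjugates $G_1$ to $G_2$. Changing its sign, we can assume that $g$ preserves the positive cone. Let $\kappa$ be a $G_1$-invariant ample class and let $w\in\mathcal W$ be the unique element such that $wg\kappa$ is ample. The class $g\kappa$ is $G_2$-invariant, so for $\gamma\in G_2$ the element $\gamma w\gamma^{-1}$ has the same property as $w$. Hence $w$ commutes with $G_2$. By the Torelli theorem $wg$ is induced by an automorphism, which conjugates $G_1$ to $G_2$.

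Now let $(\Lambda,G,j)$ be a triple and $S=j(T)^\perp\subset\Lambda$. The lattice $S$ is hyperbolic of rank $\rho$ and contains $\Omega$. We check the hypotheses of Proposition \ref{prop:nik}. If $\rho\geq12$, then $l_p(S)\leq22-\rho\leq\rho-2$ for all $p$. Otherwise $\Omega=E_8(-2)$, and $l_p(S)\leq\rho-8$ for odd $p$. If moreover $l_2(S)=\rho$, then $S(\frac12)$ is integral and contains the unimodular lattice $E_8(-1)$, which therefore splits off.

Thus we can assume that $\Lambda=H^2(X,\Z)$ and that $j$ is the inclusion. Then $G$ acts by Hodge isometries. Since $\Omega$ contains no root, there is $\kappa\in\NS(X)^G$ in the positive cone which is orthogonal to no root. Choose $w\in\mathcal W$ with $w\kappa$ ample. By the Torelli theorem $wGw^{-1}$ is a group of symplectic automorphisms, and it gives the required triple.
\end{proof}

We denote by $\Emb(T,K)$ the set of primitive embeddings of $T$ in $K$. For $j\in\Emb(T,K)$ we write $M=j(T)^\perp\subset K$. This lattice has rank $m=k-t$ and signature $(1,m-1)$. In geometric terms $M=\NS(X)^G$.

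\begin{corollary}\label{cor:emb}
For a fixed symplectic group $G\subset O(\Lambda)$, the number of classes of triples $(\Lambda,G,j)$ is at most $|O(A_K)|\cdot|O(K)\backslash\Emb(T,K)|$. If $|G|=2$, these classes are in bijection with $O(K)\backslash\Emb(T,K)/\OH(T)$.
\end{corollary}
\begin{proof}
An isometry of $K$ which is trivial on $A_K$ extends by the identity on $\Omega$ to an isometry of $\Lambda$ commuting with $G$. If $|G|=2$, every isometry of $K$ extends, because $O(E_8)\to O(E_8/2E_8)$ is surjective, and the extension commutes with $G$.
\end{proof}

\section{Embeddings of $T_X$: local classification}\label{sec:local}
In this section lattices are over $\Z_p$. We give a bound which is uniform in $T$, and then an exact classification for a special class of ambient lattices.

\begin{lemma}\label{lem:bounded}
Let $L$ be a lattice and let $c\geq0$ satisfy $p^cL^\vee\subset2L$. If two primitive embeddings $j_1,j_2:T\to L$ are congruent modulo $p^{2c+1}$, then they are equivalent under $O(L)$. In particular, the number of $O(L)$-orbits of primitive embeddings of $T$ is bounded independently of $T$.
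\end{lemma}
\begin{proof}
Write $L=j_1(T)\oplus C$ as a module. Define $g\in GL(L)$ by $gj_1=j_2$ and $g|_C=\mathrm{id}$. The symmetric form $\varepsilon(x,y)=x\cdot y-gx\cdot gy$ vanishes on $j_1(T)\times j_1(T)$ and is divisible by $p^n$, with $n=2c+1$. Let $\beta$ be the bilinear form which is $0$ on $j_1(T)\times L$, $\varepsilon$ on $C\times j_1(T)$ and $\varepsilon/2$ on $C\times C$. Define a linear map $u$ by $u(x)\cdot gy=\beta(x,y)$. Then $u(L)\subset p^{n-c}L$ and $uj_1=0$. If we replace $g$ by $g+u$, the new error is $-u(x)\cdot u(y)$, which is divisible by $p^{2n-2c}$ and hence by $p^{n+1}$. Iterating, we converge to the required isometry.
\end{proof}

Assume now that
\begin{equation}\label{eq:elem}
Q(L)\subset\Z_p,\qquad p\,Q(L^\vee)\subset\Z_p.
\end{equation}
This holds for even unimodular lattices, and for $U^3\oplus E_8(-2)$ at every prime. A \emph{pair} consists of two lattices $T\subset T'$ such that $pT'\subset T$ and such that $Q(T)$, $T\cdot T'$ and $pQ(T')$ lie in $\Z_p$. It has two \emph{residue spaces} over $\F_p$, namely
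\[
(T/pT',\,Q)\qquad\text{and}\qquad(T'/T,\,pQ).
\]
For instance $(L,L^\vee)$ is a pair, and its residue spaces have non-degenerate polar forms. An \emph{embedding of the pair} $(T,T')$ in $L$ is a primitive embedding $j:T\to L$ whose $\Q_p$-linear extension satisfies $j^{-1}(L^\vee)=T'$. Equivalently, it is an isometric map with $j(T)\subset L$ and $j(T')\subset L^\vee$ which is injective on both residue spaces.

\begin{proposition}\label{prop:witt}
Let $L$ satisfy \eqref{eq:elem} and let $(T,T')$ be a pair.
\begin{itemize}
\item[i)] The pair embeds in $L$ if and only if its residue spaces embed in the corresponding residue spaces of $(L,L^\vee)$.
\item[ii)] Let $j_1,j_2$ be embeddings of the pair, and let $\gamma$ be an isometry of the residue spaces of $(L,L^\vee)$ which sends the reduction of $j_1$ to that of $j_2$. Then $\gamma$ is induced by some $g\in O(L)$ with $gj_1=j_2$.
\end{itemize}
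In particular, by Witt's theorem, any two embeddings of the pair are equivalent under $O(L)$.
\end{proposition}
\begin{proof}
Let $v$ be the $p$-adic valuation, and put $F^{2i}=p^iL$ and $F^{2i-1}=p^iL^\vee$. For $x\in F^i$ and $y\in F^l$ we have $v(x\cdot y)\geq(i+l)/2$ and $v(Q(x))\geq i$. The residue spaces of $(L,L^\vee)$ are $F^0/F^1$ and, after multiplication by $p$, $F^1/F^2$.

i) The condition is clearly necessary. For the converse, choose a basis $e_a$ of $T$ and weights $w_a\in\{0,1\}$ such that the vectors $p^{1-w_a}e_a$ form a basis of $pT'$. Let $x_a\in F^{w_a}$ lift the image of $e_a$ in $F^{w_a}/F^{w_a+1}$. These images are linearly independent, so there are $y_a\in F^{-w_a}$ with $y_a\cdot x_b\equiv\delta_{ab}\pmod p$ whenever $w_a=w_b$. Then, for all $a,b$,
\begin{equation}\label{eq:dual}
v(y_a\cdot x_b-\delta_{ab})\geq(w_b-w_a+1)/2 .
\end{equation}
Put $\varepsilon_{ab}=x_a\cdot x_b-e_a\cdot e_b$ for $b<a$, and $\varepsilon_{aa}=Q(x_a)-Q(e_a)$. The hypothesis gives
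\begin{equation}\label{eq:err}
v(\varepsilon_{ab})\geq(w_a+w_b+n)/2
\end{equation}
with $n=1$. Replace each $x_a$ by $x_a-\sum_{b\leq a}\varepsilon_{ab}y_b$. The correction lies in $F^{w_a+n}$, so \eqref{eq:dual} is preserved. In the new errors the terms $\delta_{ab}$ cancel the old errors. By \eqref{eq:dual} the other linear terms satisfy \eqref{eq:err} with $n+1$ in place of $n$, and the quadratic terms satisfy it with $2n$. Thus the iteration converges, and $e_a\mapsto\lim x_a$ is an embedding with the given reduction.

ii) Complete the vectors $j_1(e_a)$ to a basis of $L$ of the same kind, in which they come first. Apply the above construction to the pair $(L,L^\vee)$ and to $\gamma$, taking the vectors $j_2(e_a)$ as the first lifts. The errors among these vectors vanish, so they are never modified. The limit is the required $g$.
\end{proof}

\section{Embeddings of $T_X$: class numbers}\label{sec:class}
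Fix a symplectic group $G\subset O(\Lambda)$ and $j\in\Emb(T,K)$. Let $P$ be the set of primes dividing $2|G|$, and $\A$ the ring of finite adeles. We extend the isometries of $M$ by the identity on $j(T)$ and on $\Omega$. We put
\[
\mathcal U_p=O(M\otimes\Q_p)\cap O(K_p),\qquad
h(j)=\Bigl|\,O(M\otimes\Q)\backslash O(M\otimes\A)/\prod_p\mathcal U_p\Bigr| .
\]
The \emph{genus} of $j$ is the set of embeddings which are $O(K_p)$-equivalent to $j$ for every $p$.

\begin{proposition}\label{prop:genus}
\begin{itemize}
\item[i)] The genus of $j$ consists of at most $h(j)$ orbits of $O(K)$. Equality holds if the lattice $K$ is unique in its genus.
\item[ii)] $N_G(X)\geq h(j)/(66\,|O(\Omega)|)$.
\end{itemize}
\end{proposition}
\begin{proof}
i) Let $j'$ be in the genus of $j$. Choose $g_p\in O(K_p)$ with $g_pj'=j$ and, by Witt's theorem, $g\in O(K\otimes\Q)$ with $gj'=j$. The double coset of $(gg_p^{-1})_p\in O(M\otimes\A)$ depends only on the orbit of $j'$. If $j''$ gives the same double coset, we can make the choices $\tilde g,\tilde g_p$ for $j''$ so that $\tilde g\tilde g_p^{-1}=gg_p^{-1}$ for all $p$. Then $\tilde g^{-1}g$ lies in every $O(K_p)$, hence in $O(K)$, and sends $j'$ to $j''$. Finally, assume that $K$ is unique in its genus and let $\mu\in O(M\otimes\A)$. Then $\mu K=gK$ for some $g\in O(K\otimes\Q)$, and $g^{-1}j$ gives the double coset of $\mu$.

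ii) Every $\mu\in O(M\otimes\A)$ commutes with $G$ and fixes $j(T)$ and $\Omega$. So $(\mu\Lambda,G,j)$ is a triple for $X$. An isomorphism from this triple to $(\mu'\Lambda,G,j)$ decomposes as
\[
(a,b,c)\in\OH(T)\times O(M\otimes\Q)\times O(\Omega).
\]
Fix $\mu$. If the isomorphisms to the triples of $\mu'$ and $\mu''$ have the same $(a,c)$, then $\mu'\Lambda$ and $\mu''\Lambda$ differ by an element of $O(M\otimes\Q)$, so $\mu'$ and $\mu''$ lie in the same double coset. Hence at most $66\,|O(\Omega)|$ double cosets give any one class of triples. We conclude by Proposition \ref{prop:torelli}.
\end{proof}

For $p\notin P$ put $c_p=k-t-l_p(T)$. Let $\Sigma_p=\theta(\mathcal U_p)\subset D_p$, and let $D_P\subset D_\Q$ be the product of $\{\pm1\}$ and of the group generated by $-1$ and the primes in $P$.

\begin{proposition}\label{prop:h}
Let $m\geq3$. For $p\notin P$ we have $c_p\geq0$, and $\Sigma_p$ has index $4$, $2$, $1$ in $D_p^0$ according as $c_p=0$, $c_p=1$, $c_p\geq2$. Moreover
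\begin{equation}\label{eq:h}
h(j)=\Bigl|\operatorname{coker}\Bigl(D_P\longrightarrow\prod_{p\in P}D_p/\Sigma_p\times\prod_{p\notin P}D_p^0/\Sigma_p\Bigr)\Bigr| .
\end{equation}
\end{proposition}
\begin{proof}
Let $p\notin P$, let $W=T/pT\subset K/pK$ and let $R=W\cap W^\perp$. Then $W^\perp=M/pM$, and $W^\perp/R$ is non-degenerate of dimension $c_p$. By Proposition \ref{prop:witt} ii), the group $\mathcal U_p$ maps onto the pointwise stabilizer of $W$ in $O(K/pK)$. This stabilizer maps onto $O(W^\perp/R)$, since reflections lift. The kernel is trivial on $R$, on $R^\perp/R$ and on $(K/pK)/R^\perp$, so it is a $p$-group, and $\theta$ vanishes on it. Therefore $\Sigma_p=\theta(O(W^\perp/R))$. This group has order $1$ if $c_p=0$ and order $2$ if $c_p=1$. If $c_p\geq2$ it has order $4$, because then $W^\perp/R$ represents every element of $\F_p^*$.

By the results recalled in Section \ref{subsec:spin}, $\theta$ identifies the set of double cosets with $D_\A/(D_\Q\prod_p\Sigma_p)$, where $D_\A$ is the restricted product of the $D_p$ with respect to the $D^0_p$. The group $D_\A$ is generated by $D_\Q$ and by $\prod_{p\in P}D_p\times\prod_{p\notin P}D_p^0$, and these two subgroups meet in $D_P$. This gives \eqref{eq:h}.
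\end{proof}

\begin{lemma}\label{lem:small}
Let $m\leq2$ and let $n$ be the number of primes $p\notin P$ which divide $|A_M|$. Then $h(j)\geq2^{n-3}$.
\end{lemma}
\begin{proof}
For each of these primes let $\chi_p:O(M_p)\to\{\pm1\}$ be the determinant on the radical of $M/pM$. It is non-trivial, as one sees by changing a sign in an orthogonal basis of $M_p$. It is trivial on $\mathcal U_p$: indeed $K_p$ is unimodular, so $\mathcal U_p$ acts trivially on $A_{M_p}$, and the radical is isomorphic to the $p$-torsion of $A_{M_p}$. The set $O(M)\backslash\prod_pO(M_p)/\prod_p\mathcal U_p$ injects into the set of double cosets, and it maps onto the quotient of $\{\pm1\}^n$ by the image of $O(M)$. Finally $O(M)$ is generated by three elements, since $SO(M)$ is trivial or is the product of $\{\pm1\}$ and a cyclic group.
\end{proof}

\section{The number of Galois isogenies}\label{sec:main}
Since $M$ contains an ample class, $N_G(X)\neq0$ implies $\rho\geq23-k$.

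\begin{theorem}\label{thm:main}
Let $G$ be a non-trivial finite group which acts faithfully and symplectically on some K3 surface, and let $k$ be the rank of its invariant lattice.
\begin{itemize}
\item[i)] There is a constant $C$, depending only on $G$, with the following property. Let $X$ be a projective K3 surface with $N_G(X)\neq0$. Let $h$ be the maximum of $h(j)$ over the triples for $X$ whose group is isomorphic to $G$. Then
\[
C^{-1}h\leq N_G(X)\leq Ch .
\]
If $\rho\geq25-k$, and $e_i$ is the number of primes $p\nmid2|G|$ such that $l_p(\NS(X))=k+\rho-22-i$, then
\[
C^{-1}\,4^{e_0}2^{e_1}\leq N_G(X)\leq C\,4^{e_0}2^{e_1}.
\]
\item[ii)] Let $23-k\leq\rho\leq20$. The function $N_G$ is bounded on the projective K3 surfaces of Picard number $\rho$ if and only if $\rho\geq23-k/2$.
\end{itemize}
\end{theorem}
\begin{proof}
i) There are finitely many conjugacy classes of symplectic subgroups of $O(\Lambda)$ isomorphic to $G$. For each of them the number of genera in $\Emb(T,K)$ is bounded independently of $T$: at $p\notin P$ there is at most one local orbit by Proposition \ref{prop:witt}, and at $p\in P$ we apply Lemma \ref{lem:bounded}. The first estimate now follows from Corollary \ref{cor:emb} and Proposition \ref{prop:genus}.

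If $\rho\geq25-k$, then $m\geq3$. Since $l_p(\NS(X))=l_p(T)$, the number $e_i$ counts the primes with $c_p=i$. We have $|D_P|=2^{|P|+2}$ and $|D_p|\leq16$. Hence \eqref{eq:h} gives, for every $j$,
\begin{equation}\label{eq:size}
2^{-|P|-2}\,4^{e_0}2^{e_1}\leq h(j)\leq16^{|P|}\,4^{e_0}2^{e_1}.
\end{equation}

ii) The inequality $\rho\geq23-k/2$ means $k-2t\geq2$. If it holds, then $m\geq4$ and $c_p\geq k-2t\geq2$ for all $p\notin P$. So $e_0=e_1=0$ and $N_G(X)\leq C$.

Assume that it fails, so that $2m\leq k+1$. Fix a symplectic copy of $G$ in $O(\Lambda)$, and $n$ primes outside $P$. For each of these primes we choose an $m$-dimensional subspace of $K/pK$ on which the form is degenerate and has rank at most $1$. If $m=1$ we take an isotropic line, which exists because $k\geq3$. If $m\geq2$ we take a totally isotropic subspace $I$ of dimension $m-1$ and add a vector of $I^\perp\setminus I$. This is possible because $2(m-1)\leq k-1$.

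The lattice $K$ has signature $(3,k-3)$, and $m\leq k-2$. By weak approximation on the Grassmannian there is a primitive sublattice $M\subset K$ of signature $(1,m-1)$ with the chosen reductions. Its orthogonal complement $T$ in $K$ has signature $(2,t-2)$. A very general period in $T$ defines a projective K3 surface $X$ with $T_X=T$, hence of Picard number $\rho$. Let $j$ be the inclusion $T\subset K$. At each of the $n$ primes we have $c_p\leq1$, and $p$ divides $|A_M|$. By \eqref{eq:size} or Lemma \ref{lem:small}, $h(j)$ tends to infinity with $n$. By Proposition \ref{prop:genus} ii), so does $N_G(X)$.
\end{proof}

\begin{example}
For $G$ of order $2$, $3$, $5$, $7$ we have $k=14$, $10$, $6$, $4$. So $N_G$ is bounded for $\rho\geq16$, for $\rho\geq18$ and for $\rho=20$ in the first three cases. For the group of order $7$ it is unbounded in both the possible Picard numbers, $19$ and $20$.
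\end{example}

\section{Symplectic involutions and 2-isogenies}\label{sec:inv}
From now on $|G|=2$, $P=\{2\}$ and $K=U^3\oplus E_8(-2)$. This lattice is unique in its genus (\cite[Theorem 1.14.2]{N2}). For odd $p$ we have $K/pK\simeq H^7$. At $p=2$ the residue spaces are $K/2K^\vee\simeq H^3$ and $K^\vee/K\simeq H^4$.

\subsection{Classification}
Let $A\subset A_T$ be a subgroup such that $2A=0$ and $x^2\in\Z$ for all $x\in A$, and let $T_A\subset T^\vee$ be its inverse image. Then $(T,T_A)$ gives a pair over $\Z_2$. Its residue spaces are $V_A=T/2T_A$, with the form $x^2/2$, and $A$, with the form $x^2$.

\begin{definition}
Such a subgroup $A$ is \emph{admissible} if $\nu(V_A)\leq3$ and $\nu(A)\leq4$. The \emph{kernel} of $j\in\Emb(T,K)$ is $j^{-1}(K^\vee)/T\subset A_T$. The kernel of a symplectic involution $\sigma$ is the kernel of the inclusion $T\subset H^2(X,\Z)^\sigma$.
\end{definition}

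\begin{lemma}\label{lem:exist}
Let $T$ be any even lattice of signature $(s_+,s_-)$ with $s_+\leq3$ and $s_-\leq11$. A subgroup $A\subset A_T$ is the kernel of a primitive embedding $T\to K$ if and only if $A$ is admissible and $\nu(T/pT)\leq7$ for all odd $p$. The embeddings with kernel $A$ form one genus.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:nu} and Proposition \ref{prop:witt}, the conditions say that for every $p$ there is a local embedding $j_p$, with kernel $A$ if $p=2$. By the same proposition $j_p$ is unique up to $O(K_p)$. It remains to construct a global embedding.

By the Hasse--Minkowski theorem there is an isometric embedding $j:T\otimes\Q\to K\otimes\Q$. For almost all $p$ it is a primitive embedding $T_p\to K_p$, and there we take $j_p=j$. By Witt's theorem there are $g_p\in O(K\otimes\Q_p)$, almost all trivial, with $g_pj_p=j$. The lattice with completions $g_pK_p$ is in the genus of $K$, hence isometric to $K$. The map $j$ embeds $T$ primitively in it, with kernel $A$.
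\end{proof}

\begin{lemma}\label{lem:one}
Let $j\in\Emb(T_X,K)$ have kernel $A$. Assume that $t\leq11$ and that $\nu(T/pT)\leq6$ for all odd $p$. Then $h(j)=1$ in each of the following cases:
\begin{itemize}
\item[a)] $Q$ takes on $M_2$ a value congruent to $\pm3$ modulo $8$;
\item[b)] $\nu(V_A)\leq2$;
\item[c)] $\nu(A)\leq3$.
\end{itemize}
\end{lemma}
\begin{proof}
For odd $p$ the orthogonal of $T/pT$ in $H^7$ contains a hyperbolic plane, so $c_p\geq2$. The group $D_P$ has index $2$ in $D_2$. By \eqref{eq:h} it suffices to find a reflection in $\mathcal U_2$ whose spinor norm is not $\pm1$ or $\pm2$ modulo squares.

In case a) we take the reflection in the given vector. In case b) the pair $(T\oplus U,T_A\oplus U)$ embeds in $K_2$ by Proposition \ref{prop:witt}. By the uniqueness of local embeddings $M_2$ contains $U$, and we are in case a). In case c) the same argument applies to $(T\oplus U(2),T_A\oplus U(2)^\vee)$. It gives a vector $x\in K_2^\vee$, orthogonal to $T$, with $x^2=5$. The reflection $y\mapsto y-\frac15(y\cdot x)\,2x$ preserves $K_2$ and has spinor norm $5/2$.
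\end{proof}

\begin{theorem}\label{thm:inv}
Let $X$ be a projective K3 surface with $\rho\geq9$. Assume that $\nu(T/pT)\leq7$ for all odd $p$. (This is automatic if $\rho\geq15$. If it fails, $X$ has no symplectic involution.)
\begin{itemize}
\item[i)] The kernels of the symplectic involutions of $X$ are exactly the admissible subgroups of $A_T$.
\item[ii)] The quotient by an involution with kernel $A$ is the unique K3 surface whose transcendental lattice is Hodge isometric to $T_A(2)$. In particular the number of quotient surfaces is bounded by an absolute constant.
\item[iii)] Let $\rho\geq16$. Two symplectic involutions are conjugate if and only if their kernels are equivalent under $\OH(T)$. The maximal number of conjugacy classes is $2110$, $342$, $66$, $16$, $5$ for $\rho=16$, $17$, $18$, $19$, $20$ respectively.
\item[iv)] For each $\rho$ with $9\leq\rho\leq15$ there are K3 surfaces of Picard number $\rho$ with arbitrarily many non-conjugate symplectic involutions having the same kernel.
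\end{itemize}
\end{theorem}
\begin{proof}
i) This follows from Lemma \ref{lem:exist} and from the proof of Proposition \ref{prop:torelli}, which realizes a triple by an isomorphism equal to the identity on $T$.

ii) By \eqref{eq:push} we have $T_Y\simeq T_A(2)$. Since $N$ is primitive in $\NS(Y)$, we have $l_p(\NS(Y))\leq\rho-2$ for all $p$. By Proposition \ref{prop:nik} and the Torelli theorem, $T_Y$ determines $Y$. Finally $A$ is a subspace of $\frac12T/T$, which has dimension at most $13$.

iii) Here $\dim V_A+\dim A=t\leq6$, so $\dim V_A\leq2$ or $\dim A\leq3$. By Lemma \ref{lem:one}, $h(j)=1$ for every $j$. By Lemma \ref{lem:exist} and Proposition \ref{prop:genus}, the kernel identifies $O(K)\backslash\Emb(T,K)$ with the set of admissible subgroups. The first claim follows from Corollary \ref{cor:emb}.

The map $A\mapsto 2T_A/2T$ identifies the admissible subgroups with certain totally singular subspaces of $T/2T$. If $Q$ vanishes on $T/2T$, then $\nu(V_A)=t-\dim A$, so these subspaces have codimension at most $3$. For $t=6,\dots,2$ the numbers of subspaces of $\F_2^t$ of codimension at most $3$ are those in the statement. Otherwise all these subspaces lie in the set of singular vectors of the radical of $T/2T$, which is a proper subspace. Then there are at most $374$, $67$, $16$, $5$, $2$ of them.

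To attain the bounds take $T=T_0(2)$, where $T_0$ is respectively
\[
U^2\oplus\langle-2\rangle^2,\quad U^2\oplus\langle-2\rangle,\quad U^2,\quad U\oplus\langle2\rangle,\quad\langle2\rangle\oplus\langle4\rangle,
\]
with a very general period. Then $\OH(T)=\{\pm1\}$, and $\frac12T/T\simeq T_0/2T_0$ has $\nu\leq4$. So all its subspaces of codimension at most $3$ are admissible.

iv) The number of conjugacy classes is unbounded by Theorem \ref{thm:main}, while the number of kernels is bounded.
\end{proof}

\begin{example}
Let $M=\langle2d\rangle$ be primitive in $U\subset K$, with $d>1$, and let $T=M^\perp$. The corresponding surfaces are the general members of the family with $\NS(X)=\langle2d\rangle\oplus E_8(-2)$ of \cite{vGS}. Here $O(M\otimes\A)=\prod_p\{\pm1\}$, and $-1\in\mathcal U_p$ if and only if $p\nmid d$. Moreover $\OH(T)=\{\pm1\}$, because $t$ is odd. So, if $d$ has $n$ distinct prime factors, exactly $2^{n-1}$ conjugacy classes share the kernel of this embedding.
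\end{example}

\subsection{Van Geemen--Sarti involutions}
To compare with \cite{CG} we need to recognize the translations by 2-torsion sections among all the symplectic involutions.

\begin{proposition}\label{prop:vgs}
Let $\rho\geq11$. A symplectic involution $\sigma$ with kernel $A$ is a van Geemen--Sarti involution for some elliptic fibration if and only if $\nu(A)\leq3$ and $\nu(T/pT)\leq6$ for all odd $p$.
\end{proposition}
\begin{proof}
Let $F\in K$ be the class of a $\sigma$-invariant genus one fibration. If $\sigma$ acts trivially on the base, then $\pi_*F$ is twice the class of a fiber on $Y$. Otherwise $\pi_*F$ is the class of a smooth curve of genus one, hence primitive. So by \eqref{eq:push}, $\sigma$ acts trivially on the base if and only if $F\in2K^\vee$.

Let $\sigma$ be a van Geemen--Sarti involution, with zero section $s$. The classes $F$ and $F+s+\sigma(s)$ lie in $2K^\vee$ and span a copy of $U(2)$ in $M$. This gives a hyperbolic plane orthogonal to $A$ in $K^\vee/K$, and one orthogonal to $T/pT$ in $K/pK$ for odd $p$. So the conditions are necessary.

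Conversely, assume that they hold. By Lemma \ref{lem:exist}, $T\oplus U(2)$ embeds in $K$ with kernel $A\oplus A_{U(2)}$. By Lemma \ref{lem:one} c), the embedding of $T$ with kernel $A$ is unique up to $O(K)$. Hence there are $F,F'\in M\cap2K^\vee$ with $F^2=F'^2=0$ and $F\cdot F'=2$. We can take $F$ in the closure of the positive cone.

Suppose that $F\cdot C<0$ for a $(-2)$-curve $C$. Then $F\cdot(C+\sigma C)<0$, so $(C+\sigma C)^2<0$. Moreover $C-\sigma C\in E_8(-2)$ has square divisible by $4$. So either $C=\sigma C$ or $C\cdot\sigma C=0$. The reflection in $C$, respectively the product of the reflections in $C$ and $\sigma C$, commutes with $\sigma$ and lowers the degree of $F$. Applying these isometries to $F$ and $F'$, we can assume that $F$ is nef.

Since $F'\in2K^\vee$, we can write $F'=y+\sigma y$ with $y\in H^2(X,\Z)$. Then $y$ is orthogonal to $T$, so $y\in\NS(X)$, and $y\cdot F=1$. Thus $|F|$ is an elliptic fibration with a section. The involution $\sigma$ acts trivially on its base and is symplectic, so it is the translation by a section of order $2$.
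\end{proof}

\begin{rem}
In particular every symplectic involution is a van Geemen--Sarti involution if $\rho\geq19$. This fails for $\rho=18$: take $T=U(4)^2$ and $A=\frac12T/T$, so that $\nu(A)=4$ and $V_A=0$.
\end{rem}

\subsection{The surfaces $X_{(r,22-r,\delta)}$}
As in \cite{CG}, $X_{(r,22-r,\delta)}$ has a 2-elementary N\'eron--Severi lattice with invariants $(r,22-r,\delta)$. Either $11\leq r\leq20$, $\delta=1$ and $T=\langle2\rangle^2\oplus\langle-2\rangle^{20-r}$, or $r=18$, $\delta=0$ and $T=U(2)^2$. We take the surface very general in its family, so that $\OH(T)=\{\pm1\}$ if $r\leq19$.

\begin{theorem}\label{thm:planes}
The conjugacy classes of symplectic involutions of $X_{(r,22-r,\delta)}$ are in bijection with the admissible subgroups of $A_T$. Their number, and the number of classes of van Geemen--Sarti involutions, are given in the table of Section \ref{sec:tables}. In particular all the symplectic involutions are van Geemen--Sarti involutions if and only if $r\geq16$.
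\end{theorem}
\begin{proof}
Let $\delta=0$. Then $A_T\simeq H^2$ and the form on $V_A$ vanishes. The admissible subgroups are the $66$ non-zero subspaces of $A_T$, and we conclude by Theorem \ref{thm:inv} and Proposition \ref{prop:vgs}.

Let $\delta=1$. For odd $p$ the space $T/pT$ is non-degenerate of dimension at most $11$, so $\nu(T/pT)\leq6$. We show that every embedding $T\subset K$ satisfies condition a) of Lemma \ref{lem:one}. We use that $K^\vee$ projects onto $T^\vee$ and onto $M^\vee$.

Given $w\in M^\vee$, choose $\tau\in T^\vee$ with $w+\tau\in K^\vee$. Then $2\tau$ and $2(w+\tau)$ lie in $K$, so $2w\in M$. Hence $M$ is 2-elementary. Next take $e\in T$ with $e^2=2$, and $y\in K^\vee$ which projects to $e/2\in T^\vee$. Then $e-2y\in M$, and $Q(e-2y)$ is odd. If $M_2$ has a non-zero unimodular summand, this summand is even and $Q$ represents every unit on it. Otherwise $M_2(\frac12)$ is odd unimodular of rank at least $3$, so $Q=\sum u_ix_i^2$ with units $u_i$, and one of $u_1$, $u_1+4u_2$ is $\pm3$ modulo $8$.

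So $h(j)=1$ for every $j$, and the classes correspond to the admissible subgroups modulo $\OH(T)$. For $r=20$ the two admissible subgroups found below have different orders. Thus $\OH(T)$ acts trivially on the admissible subgroups in all cases.

It remains to count. In $A_T=\F_2^t$ the elements with integral square form the space $W$ of vectors of even weight, with the form $\frac12(x_1+x_2-x_3-\dots-x_t)$ modulo $2$, where $x_i\in\{0,1\}$. The polar form of $V_A$ vanishes, so $\nu(V_A)=t-\dim A$. Hence the admissible subgroups are the subspaces $A\subset W$ of codimension at most $2$ with $\nu(A)\leq4$. By Proposition \ref{prop:vgs}, those with $\nu(A)\leq3$ give the van Geemen--Sarti involutions.

We write $W_{2n}^+=H^n$, we write $W_{2n}^-$ for the other non-degenerate space of dimension $2n$, and we put $W_{2n+1}=H^n\oplus\langle1\rangle$. Counting the zeros of the form gives the types of $W$ below. We need the numbers of non-zero vectors and of planes of the following kinds:
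\[
\begin{array}{|c|c|c|c|c|c|}
\hline
&\text{singular}&\text{non-singular}&\text{all}&\text{totally singular}&\text{anisotropic}\\
&\text{vectors}&\text{vectors}&\text{planes}&\text{planes}&\text{planes}\\ \hline
W_6^-&27&36&651&45&120\\ \hline
W_8^-&119&136&10795&1071&1632\\ \hline
\end{array}
\]
We have $\nu(W_{2n}^-)=n+1$. A hyperplane $x^\perp\subset W_{2n}^-$ has $\nu=n+1$ if $x$ is singular, and $\nu=n$ otherwise. The orthogonal of a plane has $\nu=n+1$ if the plane is totally singular, $\nu=n-1$ if it is anisotropic, and $\nu=n$ otherwise.

\emph{Case $r\geq16$.} The space $W$ embeds in $W_5$, which has $\nu=3$. So every subspace of codimension at most $2$ occurs, and has $\nu\leq3$.

\emph{Case $r=15$.} Here $W=W_6^-$, and all the $1+63+651$ subspaces are admissible. Among them $36+(651-45)=642$ have $\nu\leq3$.

\emph{Case $r=14$.} Here $W=W_6^-\oplus\F_2z$, with $z$ singular and in the radical. A subspace not containing $z$ is isometric to its image in $W_6^-$, so it is admissible. There are $64$ such subspaces of codimension $1$, and $63\cdot32$ of codimension $2$. A subspace $B\oplus\F_2z$ has $\nu=\nu(B)+1$. This gives $36$ more admissible subspaces of codimension $1$, and $606$ more of codimension $2$. In total $36\cdot32+120=1272$ subspaces have $\nu\leq3$.

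\emph{Case $r=13$.} Here $W=W_8^-$. There are $136$ admissible hyperplanes and $10795-1071$ admissible subspaces of codimension $2$. Of these, $1632$ have $\nu\leq3$.

\emph{Case $r=12$.} Here $W=W_9$. Its radical is spanned by a non-singular vector $z$, and $W/\F_2z$ is a symplectic space of dimension $8$. Since $\dim A\geq7$ we have $\nu(A)\geq4$, with equality exactly when $A\simeq H^4$, or $\dim A=7$ and $A\supset H^3$. The subspaces not containing $z$ correspond to the subspaces of $W/\F_2z$ endowed with a quadratic refinement of the symplectic form. This gives $136$ hyperplanes isometric to $H^4$. Each of the $255$ hyperplanes of $W/\F_2z$ has $128$ refinements. The admissible ones are the $64$ which are non-zero on the radical and the $36$ which are induced from $W_6^+$. Finally, a subspace of dimension $7$ containing $z$ is admissible if and only if its image is non-degenerate, which gives $255\cdot128/6=5440$ cases. So there are $25500+5440$ admissible subspaces of codimension $2$.

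\emph{Case $r=11$.} Here $W=W_{10}^+$ and $\dim A\geq8$. So $A$ is admissible if and only if $A\simeq H^4$, that is, if and only if $A^\perp$ is a hyperbolic plane. There are $527\cdot256/2=67456$ such planes.
\end{proof}

\begin{rem}
For $r=11,12$ the theorem gives no van Geemen--Sarti involution, in agreement with \cite{CG}. For $r=20$ the involutions listed there come from seven types of elliptic fibrations, but they form only two conjugacy classes. The quotients have discriminant groups $(\Z/2\Z)^2$ and $(\Z/4\Z)^2$, which are the two groups found in \cite{CG}.
\end{rem}

\section{Appendix: Table}\label{sec:tables}
The table gives the conjugacy classes of symplectic involutions on $X_{(r,22-r,\delta)}$. For $\delta=1$ the columns $n_i$ count the kernels of codimension $i$ in $W$.
\[
\begin{array}{|c|c||c|c|c||c|c|}
\hline
r&\delta&n_0&n_1&n_2&\text{all classes}&\text{van Geemen--Sarti}\\ \hline
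20&1&1&1&0&2&2\\ \hline
19&1&1&3&1&5&5\\ \hline
18&0&&&&66&66\\ \hline
18&1&1&7&7&15&15\\ \hline
17&1&1&15&35&51&51\\ \hline
16&1&1&31&155&187&187\\ \hline
15&1&1&63&651&715&642\\ \hline
14&1&0&100&2622&2722&1272\\ \hline
13&1&0&136&9724&9860&1632\\ \hline
12&1&0&136&30940&31076&0\\ \hline
11&1&0&0&67456&67456&0\\ \hline
\end{array}
\]

\end{document}
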